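\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\kd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\begin{document}

\title{Covariant de Rham Complexes on Quantum Super Grassmannians
and Other Cominuscule Flag Supermanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be one of the Lie superalgebras $gl(m|n)$, $osp(m|2n)$,
$D(2,1;\alpha)$, $F(4)$, and let $\B$ be the quantum flag supermanifold
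associated with a cominuscule simple root of $\g$. Suppose that $q$ is not
a root of unity (if $\alpha$ is irrational, that $q$ and $q^\alpha$ are
multiplicatively independent). We construct a bigraded covariant
differential calculus on $\B$ which has the classical dimension in every
bidegree, and we show that it is the universal prolongation of its first
order part. This extends the de Rham complex of Heckenberger and Kolb from
quantum groups to quantum supergroups. In particular, the result applies to
all quantum super Grassmannians.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
A quantum homogeneous space need not carry a covariant differential calculus
of the same size as the classical de Rham complex. The basic positive result
is due to Heckenberger and Kolb \cite{HK1}, \cite{HK2}: such a calculus exists
on every irreducible (that is, cominuscule) quantum flag manifold. Much of the
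noncommutative complex geometry of quantum groups rests on this theorem.
For quantum supergroups less is known. Differential forms have been
constructed on quantum linear superspaces and on quantum general linear
supergroups (\cite{M}, \cite{LS}). Quantum projective superspaces and quantum
super Grassmannians have been studied as homogeneous spaces, partly because of
their role as chiral conformal superspaces (\cite{Z}, \cite{CFL}, \cite{FLR}).
To our knowledge, the existence of an analogue of the Heckenberger--Kolb
complex on these spaces has remained open.

We settle this question for every cominuscule simple root of every simple
system of $gl(m|n)$, $osp(m|2n)$, $D(2,1;\alpha)$ and $F(4)$. The main
results are Theorems \ref{main} and \ref{univ}. They say that the quantum flag
supermanifold $\B$ has a covariant calculus $\bigoplus\Omega^{a,b}$ with
$\kd=\partial+\bar\partial$, that each $\Omega^{a,b}$ is a finitely generated
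projective $\B$-module of the classical rank, and that all relations between
higher forms follow from the first order calculus. As soon as the
supermanifold has odd directions, there are non-zero forms of every degree.

Two ingredients of \cite{HK2} are missing in the super case. The construction
there starts from the homogeneous coordinate ring, whereas most super
Grassmannians have no projective embedding. It also uses Takeuchi's
equivalence, which requires a faithful flatness property that is obtained
from the complete reducibility of modules over the Levi factor. For
superalgebras complete reducibility fails. We therefore define the forms
directly, as maps on spaces of antisymmetric tensors which commute with the
Levi factor. Complete reducibility is replaced by the following observation:
a Levi submodule of the highest graded component of a $U_q(\g)$-module is a
direct summand of the $U_q(\g)$-module it generates. This gives just the
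exactness that is needed (Proposition \ref{ext}).

Several of our tools have precedents for ordinary quantum groups. The
description of calculi by quantum tangent spaces goes back to Woronowicz
\cite{W}. Tangent spaces spanned by a row and a column of L-functionals,
multiplied by group-like elements, were used by Schm\"udgen \cite{S} to induce
calculi on $GL_q(N)/GL_q(N{-}1)$; the spaces $T^\pm$ below are of a similar
kind. Their Yetter--Drinfeld structure is standard in the theory of Nichols
algebras \cite{AHS}; see also \cite{KOS} for Yetter--Drinfeld structures on
the Heckenberger--Kolb calculus. The quadratic dual of the quantum nilradical
serves as an exterior algebra in \cite{KTS} and in the recent paper of
Tanisaki \cite{T}. Our formula (\ref{defd}) extends his formula for the
Dolbeault differential to forms of mixed type.

Section 1 fixes the notation and states the results that we quote. The
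tangent spaces are introduced in Section 2, and the dimensions of the spaces
of antisymmetric tensors are computed in Section 3. Section 4 contains the
substitute for complete reducibility. The de Rham complex is constructed in
Section 5, and its defining relations are determined in Section 6. Examples
are given in Section 7.

\section{Preliminaries}
All vector spaces are complex superspaces, and $[\,\cdot\,,\cdot\,]$ is the
supercommutator. General Hopf algebraic formulas are written for even
arguments. They are identities between morphisms of superspaces, so the signs
for arbitrary arguments are given by the Koszul rule. Spaces of homomorphisms
include odd maps. We use the Sweedler notation and write
$\ad(h)z=h_{(1)}zS(h_{(2)})$.

Let $\g$ be $gl(m|n)$ or $osp(m|2n)$ with $m,n\ge1$, or $D(2,1;\alpha)$, or
$F(4)$. We fix a Cartan subalgebra $\h$ and an {\it arbitrary} system of
simple roots $\alpha_1,\dots,\alpha_r$, with corresponding nilpotent
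subalgebra $\mathfrak n^+$. Let $P$ be the lattice spanned by the weights of
$\C^{m|n}$ if $\g=gl(m|n)$, and the root lattice otherwise. The invariant form
is non-degenerate on $P$. We normalize it so that it takes values in
$\Gamma:=\Z$, except for $D(2,1;\alpha)$ with $\alpha\notin\mathbb Q$, where
$\Gamma:=\Z+\Z\alpha$. Throughout the paper we fix an {\it injective}
homomorphism
$$\Gamma\to\C^\times,\qquad t\mapsto q^t.$$
For $\Gamma=\Z$ this means that $q$ is not a root of unity.

The Hopf superalgebra $U=U_q(\g)$ is generated by the group algebra
$U^0=\mathrm{Lin}\{K_\mu;\mu\in P\}$ and elements $E_i,F_i$ of the same parity
as $\alpha_i$. With $K_i:=K_{\alpha_i}$ one has
\begin{gather*}
K_\mu E_iK_\mu^{-1}=q^{(\mu,\alpha_i)}E_i,\quad
K_\mu F_iK_\mu^{-1}=q^{-(\mu,\alpha_i)}F_i,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},\\
\Delta K_\mu=K_\mu\ot K_\mu,\quad \Delta E_i=E_i\ot1+K_i\ot E_i,\quad
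\Delta F_i=F_i\ot K_i^{-1}+1\ot F_i.
\end{gather*}
The remaining (Serre type) relations are the elements of the radicals of the
Drinfeld pairing between the free algebras on the $E_i$ and on the $F_i$
\cite{Y}. Thus the subalgebra $U^+$ generated by the $E_i$ is a Nichols
algebra. We shall use three known facts.

\begin{description}
\item[(A)] Let $z\in U^+$ have weight $\gamma\neq0$, and let
$E_iK_{\gamma-\alpha_i}\ot r_i(z)$ be the component of $\Delta z$ whose first
factor has weight $\alpha_i$. If $[F_i,z]=0$, then $r_i(z)=0$. If $r_i(z)=0$
for all $i$, then $z=0$. These are the usual consequences of the commutation
formula for $[F_i,z]$ and of the non-degeneracy of the pairing
(see \cite{Y}, and \cite[Chapter 6]{J} for the even case).
\item[(B)] The weight spaces of $U^+$ and of $U(\mathfrak n^+)$ have the same
dimensions. For a formal parameter this is the PBW theorem of \cite{Y}. For our
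values of $q$, over any field of characteristic zero, it is the PBW theorem for
Nichols algebras of diagonal type with finite root system \cite{H}, applied to
the super root systems of \cite[Section 2]{AAY}.
\item[(C)] Let $\g\ne gl(m|n)$. For any simple system, every irreducible
highest weight $\g$-module deforms to a module over the formal version of $U$,
with $q=e^\hbar$. The weight spaces of the deformed module are free
$\C[[\hbar]]$-modules of the classical ranks \cite[Theorem 1.2]{G}.
\end{description}

We fix a {\it cominuscule} simple root $\alpha_s$, that is, one which occurs
with coefficient at most $1$ in every positive root. The {\it degree} of an
element of the root lattice is its coefficient of $\alpha_s$. Then
$\g=\g_{-1}\oplus\g_0\oplus\g_1$, and $\g_{\pm1}$ are abelian. (Cominuscule
parabolic subalgebras are classified in \cite{GY}.) Let $\Phi$ be the set of
roots of $\g_1$, and let $(p_0|p_1)$ be the dimension of $\g_1$. Even roots are
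not isotropic. An odd root $\beta\in\Phi$ is isotropic, since otherwise
$2\beta$ would be a root.

Let $L=U_q(\g_0)$ be the Hopf subalgebra generated by $U^0$ and $E_i,F_i$,
$i\ne s$. By a {\it $U$-module} or {\it $L$-module} we mean a
finite-dimensional weight module with weights in $P$. The matrix coefficients
of all $U$-modules span a Hopf superalgebra $\A=\cO_q(G)$. The algebra $U$ acts
on $\A$ by $h\tr f=f_{(1)}\langle f_{(2)},h\rangle$, and
$h\tr(ff')=(h_{(1)}\tr f)(h_{(2)}\tr f')$. The {\it quantum flag supermanifold}
is the subalgebra
$$\B=\{f\in\A;\ h\tr f=\varepsilon(h)f\ \text{ for all }h\in L\}.$$
It satisfies $\Delta(\B)\subseteq\A\ot\B$. We put $\B^+=\B\cap\ker\varepsilon$.

A {\it differential calculus} over $\B$ is a graded superalgebra
$\Omega=\bigoplus_{k\ge0}\Omega^k$ with $\Omega^0=\B$, together with an even
map $\kd$ of degree one, such that $\kd^2=0$,
$$\kd(\omega\eta)=\kd\omega\,\eta+(-1)^k\omega\,\kd\eta
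\quad\text{for }\omega\in\Omega^k,$$
and $\Omega$ is generated by $\B$ and $\kd\B$. It is {\it left-covariant} if
$\Delta|_\B$ extends to a graded multiplicative coaction
$\Omega\to\A\ot\Omega$ which commutes with $\kd$. As in \cite{HK2}, the
{\it dimension} of $\Omega^k$ is that of its fibre $\Omega^k/\B^+\Omega^k$.

\section{The quantum tangent spaces}
We put $x=E_s$, $y=F_sK_s$ and
$$T^+=\ad(L)x,\qquad T^-=\ad(L)y,\qquad T=T^+\oplus T^-.$$
The algebra $L$ acts on these spaces by $\ad$. Let
$R^\pm=\bigoplus_kR^\pm_k$, $R^\pm_k=(T^\pm)^k$, be the subalgebra of $U$
generated by $T^\pm$. For suitable scalars $\kappa_i$, the assignment
$E_i\mapsto F_iK_i$, $F_iK_i\mapsto\kappa_iE_i$, $K_\mu\mapsto K_\mu$ is a Hopf
isomorphism $U_{q^{-1}}(\g)\to U_q(\g)$ which interchanges $T^+$ and $T^-$.
Hence statements about one of these spaces need only be proved for $T^+$.

Both $z=x$ and $z=y$ satisfy $\Delta z=z\ot1+K_s\ot z$. For $h\in L$ this gives
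$$\Delta(\ad(h)z)=\ad(h)z\ot1+h_{(1)}K_sS(h_{(3)})\ot\ad(h_{(2)})z.$$
Therefore
\begin{equation}\label{cop}
\Delta z=z\ot1+z_{(-1)}\ot z_{(0)},\qquad z\in T,
\end{equation}
where $z\mapsto z_{(-1)}\ot z_{(0)}\in L\ot T$ is a coaction which makes $T^+$
and $T^-$ Yetter--Drinfeld modules over $L$. The associated braiding
$$c(z\ot w)=\ad(z_{(-1)})w\ot z_{(0)}$$
of $T\ot T$ is $L$-linear. We write $c_i$ for $c$ acting on the factors $i,i+1$
of $T^{\ot k}$, and $\mathrm m$ for the multiplication of $U$.

\begin{lemma}\label{tang}
{\rm(i)} $R^\pm$ has the same weight multiplicities as the symmetric
superalgebra $S(\g_{\pm1})$. In particular, the weights of $T^\pm$ are the
elements of $\pm\Phi$, each with multiplicity one.

{\rm(ii)} The $L$-modules $T^+$ and $T^-$ are simple.

{\rm(iii)} $c^2=\id$ on $T^+\ot T^-$ and on $T^-\ot T^+$, and
$$\mathrm m(1-c)(T^+\ot T^-)\subseteq L\cap\ker\varepsilon.$$

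{\rm(iv)} $U=R^-R^+L=R^+R^-L$.
\end{lemma}

\begin{proof}
For $i\ne s$ the defining relations give $\ad(F_i)x=0$ and $\ad(E_i)y=0$. Hence
$T^+$ is generated from $x$ by the operators $\ad(E_i)$, $i\ne s$, and $T^-$ is
generated from $y$ by the operators $\ad(F_i)$, $i\neq s$. In particular,
$R^+\subseteq U^+$.

(i): Let $L_>$ be the subalgebra generated by the $E_i$, $i\ne s$. It is the
degree zero part of $U^+$. By (\ref{cop}), $R^+$ consists of right coinvariants
for the projection of the graded Hopf superalgebra $U^+U^0$ onto its degree zero
part $L_>U^0$. By Radford's theorem \cite{R}, the multiplication map
$R^+\ot L_>\to U^+$ is therefore injective. It is surjective, because
$E_iz=\ad(E_i)z+(\ad(K_i)z)E_i$. Now (B) shows that the character of $R^+$ is the
quotient of the characters of $U(\mathfrak n^+)$ and
$U(\mathfrak n^+\cap\g_0)$. This quotient is the character of $S(\g_1)$.

(ii): In a non-zero submodule of $T^+$ choose a weight vector $z\ne0$ of minimal
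height. For $i\ne s$ we have $0=\ad(F_i)z=[F_i,z]K_i$, so $r_i(z)=0$ by (A). If
the weight of $z$ were different from $\alpha_s$, then (\ref{cop}) would give
$r_s(z)=0$, and so $z=0$. Thus the submodule contains $x$.

(iii): The $L$-module $T^+\ot T^-$ is generated by $x\ot y$. Indeed, applying the
$F_i$, $i\ne s$, we obtain $x\ot T^-$. Applying then the $E_i$, $i\neq s$, we
obtain all of $T^+\ot T^-$ by induction on the height of the first factor. Let
$\sigma=1$ if $\alpha_s$ is even and $\sigma=-1$ if it is odd. Then
$$c(x\ot y)=\sigma q^{-(\alpha_s,\alpha_s)}y\ot x,\qquad
c(y\ot x)=\sigma q^{(\alpha_s,\alpha_s)}x\ot y,$$
$$\mathrm m(1-c)(x\ot y)=[E_s,F_s]K_s=(K_s^2-1)/(q-q^{-1}).$$
The maps $c$ and $\mathrm m$ are $L$-linear, and $L\cap\ker\varepsilon$ is stable
under $\ad(L)$. This proves the assertions on $T^+\ot T^-$. By comparing
dimensions, $c$ maps this space onto $T^-\ot T^+$, so $c^2=\id$ there as well.

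(iv): We have $LT^\pm\subseteq T^\pm L$, and (iii) gives
$T^\pm T^\mp\subseteq T^\mp T^\pm+L$.
\end{proof}

Next we realize $T^+$ and $T^-$ as the extreme components of a $U$-module.

\begin{lemma}\label{module}
There are a $U$-module $M=M_{-1}\oplus M_0\oplus M_1$, graded by the degree of
its weights, and an even $L$-invariant vector $v\in M_0$ such that
$\iota:z\mapsto zv$ is an isomorphism of $L$-modules from $T^\pm$ onto
$M_{\pm1}$.
\end{lemma}

\begin{proof}
It suffices to find a module with degrees $-1,0,1$ and an even invariant vector
$v$ with $E_sv\ne0$ and $F_sv\ne0$. Indeed, $\iota$ is then $L$-linear, and it is
injective by Lemma \ref{tang}(ii). For $M:=Uv$, Lemma \ref{tang}(iv) gives
$M=R^\mp(\C v+T^\pm v)$, so that $M_{\pm1}=T^\pm v$.

Let first $\g=gl(m|n)$, and let $V$ be the vector representation. Its basis
$e_1,\dots,e_{m+n}$ can be ordered so that $E_i$ and $F_i$ act as non-zero
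multiples of the matrix units $e_{i,i+1}$ and $e_{i+1,i}$. We take the module
$\mathrm{End}(V)$ with the adjoint action, and for $v$ the projection onto
$\mathrm{Lin}\{e_1,\dots,e_s\}$. It commutes with $L$, but not with $E_s$ or $F_s$.

In the other cases $\g$ is simple and the $\alpha_i$ form a basis of $\h^*$. Let
$W$ be the deformation of the adjoint module given by (C), with weight spaces
$W[\gamma]$. The map
$$(E_1,\dots,E_r):W[0]\to\bigoplus\nolimits_iW[\alpha_i]$$
is bijective, because it is so modulo $\hbar$. Choose $v\in W[0]$ such that
$E_iv=0$ for $i\ne s$ and $E_sv$ generates $W[\alpha_s]$. Modulo $\hbar$, $v$ is an
element of $\h$ on which $\alpha_s$ does not vanish, so $F_sv\ne0$. For $i\ne s$
we have $E_iF_iv=0$. The operator $E_i$ is injective on the rank one module
$W[-\alpha_i]$, since it is non-zero modulo $\hbar$. Hence $F_iv=0$.

It remains to specialize the parameter. Embed the group algebra $\C[\Gamma]$ in
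$\C((\hbar))$ by $t\mapsto e^{\hbar t}$. Let $\cO\subseteq\C((\hbar))$ be its
localization at the kernel of the character $t\mapsto q^t$. The element
$e^\hbar-e^{-\hbar}$ is a unit of $\cO$. Let $N\subseteq W[\hbar^{-1}]$ be the
$\cO$-span of all vectors obtained from $v$ by words in the $E_i$ and $F_i$.
Moving all $F_i$ to the left, we see that $N$ is finitely generated.

Consider such an ordered word which maps $v$ to a non-zero vector of weight
$\alpha_s$. It contains $E_s$ exactly once, as its rightmost letter, and it does
not contain $F_s$. Since $F_iE_sv=0$ for $i\ne s$, it follows that
$N[\alpha_s]=\cO E_sv$. In the same way $N[-\alpha_s]=\cO F_sv$. So $E_sv$ and
$F_sv$ have non-zero images in $N\ot_\cO\C$.

Finally, in each weight the matrix of the Drinfeld pairing has entries in the
local domain $\cO$. By (B) it has the same rank over the field of fractions as
over the residue field. Hence every element of the radicals at the parameter $q$
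lifts to an element of the radicals over $\cO$, and the latter annihilate $N$.
Thus $N\ot_\cO\C$ is a $U$-module with the required properties.
\end{proof}

We denote by $\rho:M\to T$ the $L$-linear map with $\rho\iota=\id$ and
$\rho(M_0)=0$.

\section{Antisymmetric tensors}
Define the $L$-modules
$$\Lambda_k=\bigcap_{i=1}^{k-1}\ker(1+c_i)\subseteq T^{\ot k},\qquad
\Lambda^\pm_k=\Lambda_k\cap(T^\pm)^{\ot k},$$
with $\Lambda_0=\C$ and $\Lambda_1=T$. Clearly,
$\Lambda_{k+l}\subseteq\Lambda_k\ot\Lambda_l$. The maps $c_i$ preserve the number
$a$ of factors $T^+$ and the number $b$ of factors $T^-$. Accordingly,
$\Lambda_k=\bigoplus_{a+b=k}\Lambda_{a,b}$.

\begin{proposition}\label{anti}
{\rm(i)} $\Lambda^\pm_k$ has the same weight multiplicities as the super exterior
power $\bigwedge^k\g_{\pm1}$.

{\rm(ii)} The projection of $T^{\ot(a+b)}$ onto its summand
$(T^+)^{\ot a}\ot(T^-)^{\ot b}$ maps $\Lambda_{a,b}$ isomorphically onto
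$\Lambda^+_a\ot\Lambda^-_b$.

{\rm(iii)} $\mathrm m(\Lambda_2)\subseteq L\cap\ker\varepsilon$.
\end{proposition}

\begin{proof}
(i): We use the fact that the braiding is triangular (compare \cite{U}).
Enumerate $\Phi=\{\beta_1,\beta_2,\dots\}$ by weakly increasing height, and let
$t_i\in T^+$ be a non-zero vector of weight $\beta_i$. The coproduct of $t_i$ is
$K_{\beta_i}\ot t_i$ plus terms whose first factor has positive height. Hence
$$c(t_i\ot t_j)\in q_{ij}\,t_j\ot t_i+\mathrm{Lin}\{t_{j'}\ot t_{i'};\ j'>j,\ i'<i\},$$
where $q_{ij}=(-1)^{|\beta_i||\beta_j|}q^{(\beta_i,\beta_j)}$ and $|\beta|$ denotes
the parity. All signs are now contained in $c$, and in this part of the proof we
treat $T^+$ as an ordinary vector space. For the transpose $c'$ of $c$ and the
dual basis $t^i$ we get
\begin{equation}\label{tri}
c'(t^i\ot t^j)\in q_{ji}\,t^j\ot t^i+\sum_{j'>j}t^{j'}\ot(T^+)^*.
\end{equation}

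Let $\Sy_k=\sum_{\pi\in S_k}c_\pi$ be the braided symmetrizer on $(T^+)^{\ot k}$,
where $c_\pi$ is the product of the $c_i$ along a reduced expression of $\pi$.
Then $J=\bigoplus_k\ker\Sy_k$ is an ideal of the tensor algebra, and
$J_2=\Lambda^+_2$. The elements of $T^+$ are primitive in the graded braided Hopf
algebra of coinvariants used in Lemma \ref{tang}(i). So $\Sy_k$ is the
composition of the multiplication $(T^+)^{\ot k}\to R^+_k$ with a component of the
iterated coproduct. Therefore
\begin{equation}\label{rank}
\mathrm{rank}\,\Sy_k\le\dim R^+_k=\dim S^k(\g_1).
\end{equation}

Order the words $w=(i_1,\dots,i_k)$ lexicographically, and let $t_w$ and $t^w$ be
the corresponding tensors. Call $w$ {\it admissible} if $i_1\le\dots\le i_k$ and
no index of an odd root is repeated. The number of admissible words is
$\dim S^k(\g_1)$. The transpose $\Sy'_k$ of $\Sy_k$ is the symmetrizer of $c'$. We
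claim that for admissible $w$
\begin{equation}\label{lead}
\Sy'_kt^w\in\C^\times t^w+\mathrm{Lin}\{t^{w'};\ w'>w\}.
\end{equation}
To see this, we use the factorization
$$\Sy'_k=(\id\ot\Sy'_{k-1})(1+c'_1+c'_1c'_2+\dots+c'_1\cdots c'_{k-1}).$$
Write $w=(i,\bar w)$, and suppose that $i$ occurs $e$ times in $w$. The operator
$c'_1\cdots c'_{l-1}$ moves the $l$-th letter to the front. By (\ref{tri}), the
second factor of the factorization maps $t^w$ to
$$(1+q_{ii}+\dots+q_{ii}^{e-1})\,t^i\ot t^{\bar w}$$
plus tensors whose first index is larger than $i$. The coefficient is non-zero:
either $e=1$, or $\beta_i$ is even and $q_{ii}$ is not a root of unity. Now
(\ref{lead}) follows by induction on $k$.

The functional $\Sy'_kt^w$ vanishes on $J_k$ and on all $t_{w'}$ with $w'<w$, but
not on $t_w$. Thus every admissible word is {\it normal}, in the sense that
$t_w\notin J_k+\mathrm{Lin}\{t_{w'};w'<w\}$. The normal words give a basis of
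$(T^+)^{\ot k}/J_k$. By (\ref{rank}), the normal words are precisely the
admissible words, and equality holds in (\ref{rank}).

A word is admissible if and only if all its subwords of length two are. Hence
the admissible words also span the quadratic algebra with relation space $J_2$,
and they form a PBW basis of it. By Priddy's theorem
(\cite[Chapter 4, Theorem 4.1]{PP}), the quadratic dual of a PBW algebra has a
basis consisting of those words in which no subword of length two is normal.
Here these are the weakly decreasing words in which only indices of odd roots are
repeated. The degree $k$ part of the quadratic dual is the dual space of
$\Lambda^+_k$. This proves (i).

(ii): Write $\xi\in\Lambda_{a,b}$ as a sum of components $\xi_e$, indexed by
sequences $e$ of $a$ plus signs and $b$ minus signs. Then
$\xi_{s_ie}=-c_i\xi_e$, where $s_i$ is the transposition $(i,i+1)$. Hence $\xi$ is
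determined by its component in $(T^+)^{\ot a}\ot(T^-)^{\ot b}$, and this component
lies in $\Lambda^+_a\ot\Lambda^-_b$.

Conversely, let $\eta\in\Lambda^+_a\ot\Lambda^-_b$. Put
$\xi=\sum_\pi\mathrm{sgn}(\pi)c_\pi\eta$, where $\pi$ runs through the shuffles,
that is, the shortest representatives of the cosets $\pi(S_a\times S_b)$. Fix $i$.
If the factors $i,i+1$ of $c_\pi\eta$ have different signs, then $s_i\pi$ is a
shuffle, and $c_ic_\pi\eta=c_{s_i\pi}\eta$ by Lemma \ref{tang}(iii). Otherwise
$s_i\pi=\pi s_j$ with $s_j\in S_a\times S_b$, this element is longer than $\pi$,
and $c_ic_\pi\eta=c_\pi c_j\eta=-c_\pi\eta$. Therefore $c_i\xi=-\xi$, and $\xi$
projects to $\eta$.

(iii): By Lemma \ref{tang}(iii) we have
$\Lambda_2=\Lambda^+_2\oplus\Lambda^-_2\oplus(1-c)(T^+\ot T^-)$, and $\mathrm m$
maps the last summand into $L\cap\ker\varepsilon$. Equality in (\ref{rank}) shows
that $\mathrm m$ and $1+c$ have the same kernel on $T^\pm\ot T^\pm$. So
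$\mathrm m(\Lambda^\pm_2)=0$.
\end{proof}

\section{Modules of sections}
For an $L$-module $X$ we put
$$\E(X)=\mathrm{Hom}_L(X,\A).$$
There are associative products $\E(X)\times\E(Y)\to\E(X\ot Y)$, given by
\begin{equation}\label{prod}
(\varphi\psi)(\xi\ot\eta)=\varphi(\xi)\psi(\eta).
\end{equation}
Since $\E(\C)=\B$, each $\E(X)$ is a $\B$-bimodule. Further,
$\Delta(h\tr f)=f_{(1)}\ot h\tr f_{(2)}$. Hence $\varphi\mapsto\Delta\circ\varphi$
is a coaction $\E(X)\to\A\ot\E(X)$, and it is multiplicative for the products
(\ref{prod}).

Let $N$ be a $U$-module with basis $e_j$ and matrix coefficients $u^i_j$, so that
$he_j=\sum_ie_i\langle u^i_j,h\rangle$. The {\it rows} $u^i:e_j\mapsto u^i_j$ are
$U$-linear maps $N\to\A$. The rows of a tensor product are the products of the
rows of its factors. We call an $L$-module {\it split} if it is isomorphic to a
direct summand of the restriction of a $U$-module.

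\begin{lemma}\label{free}
{\rm(i)} The rows $u^i$ form a basis of $\E(N)$ as a left $\B$-module and as a
right $\B$-module.

{\rm(ii)} If $X$ is split, then $\E(X)$ is finitely generated and projective as a
left and as a right $\B$-module, and $\varphi\mapsto\varepsilon\circ\varphi$
induces an isomorphism $\E(X)/\B^+\E(X)\cong X^*$.

{\rm(iii)} If $X$ and $Y$ are split, then {\rm(\ref{prod})} induces an isomorphism
$\E(X)\ot_\B\E(Y)\cong\E(X\ot Y)$.
\end{lemma}

\begin{proof}
(i): Every linear map $\varphi:N\to\A$ has a unique expression
$\varphi=\sum_if_iu^i$ with $f_i\in\A$, namely
$f_i=\sum_j\varphi(e_j)S(u^j_i)$. If $\varphi$ is $L$-linear and $h\in L$, then
$$h\tr f_i=\sum_{j,k,l}\varphi(e_k)S(u^l_i)\,\langle u^k_j,h_{(1)}\rangle
\langle S(u^j_l),h_{(2)}\rangle=\varepsilon(h)f_i.$$
Hence $f_i\in\B$. The right-hand version is proved in the same way, with
$\varphi=\sum_iu^if'_i$ and $f'_i=\sum_jS^{-1}(u^j_i)\varphi(e_j)$.

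For $U$-modules, (ii) and (iii) follow from (i) and
$\varepsilon(u^i_j)=\delta_{ij}$. All maps involved are natural with respect to
$L$-linear maps, so the assertions pass to direct summands.
\end{proof}

The next proposition replaces complete reducibility. The submodules $X^\pm$ in
it are not assumed to have complements in $Y^\pm$.

\begin{proposition}\label{ext}
Let $Y^+$ be a finite direct sum of copies of $(T^+)^{\ot a}$, and let $Y^-$ be a
finite direct sum of copies of $(T^-)^{\ot b}$. Let $X^\pm\subseteq Y^\pm$ be
arbitrary $L$-submodules. Then $X^+\ot X^-$ is split, and the restriction map
$$\E(Y^+\ot Y^-)\to\E(X^+\ot X^-)$$
is surjective.
\end{proposition}

\begin{proof}
By Lemma \ref{module} we may identify $Y^+$ with the component of degree $a$ in a
direct sum $W^+$ of copies of $M^{\ot a}$. This is the highest degree in $W^+$, so
$T^+$ annihilates $X^+$. By Lemma \ref{tang}(iv), the $U$-submodule generated by
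$X^+$ is
$$N^+=R^-R^+LX^+=R^-X^+.$$
Its component of degree $a$ is exactly $X^+$. Since $L$ preserves degrees, $X^+$
is a direct summand of the $L$-module $N^+$. In the same way we obtain
$X^-\subseteq N^-\subseteq W^-$, using the lowest degree $-b$. Thus $X^+\ot X^-$ is
a direct summand of $N:=N^+\ot N^-$.

Let $\varphi\in\E(X^+\ot X^-)$. Composing it with the projection, we extend it to
an element of $\E(N)$. By Lemma \ref{free}(i) this extension is a $\B$-linear
combination of rows of $N$. Complete a basis of the $U$-submodule $N$ to a basis
of $W^+\ot W^-$. Then every row of $N$ is the restriction of a row of
$W^+\ot W^-$. Hence $\varphi$ extends to $W^+\ot W^-$, and in particular to
$Y^+\ot Y^-$.
\end{proof}

\section{The de Rham complex}
We define
$$\Omega^k=\E(\Lambda_k),\qquad\Omega^{a,b}=\E(\Lambda_{a,b}),\qquad
\Omega=\bigoplus\nolimits_k\Omega^k=\bigoplus\nolimits_{a,b}\Omega^{a,b}.$$
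The product of $\omega\in\Omega^k$ and $\eta\in\Omega^l$ is the restriction of
(\ref{prod}) to $\Lambda_{k+l}\subseteq\Lambda_k\ot\Lambda_l$. This makes $\Omega$
a bigraded algebra with $\Omega^0=\B$. For $\omega\in\Omega^k$, let $\kd\omega$ be
the restriction to $\Lambda_{k+1}\subseteq T\ot\Lambda_k$ of the map
\begin{equation}\label{defd}
z\ot\lambda\mapsto z\tr\omega(\lambda).
\end{equation}
This map is $L$-linear, because $hz=(\ad(h_{(1)})z)h_{(2)}$. Hence
$\kd\omega\in\Omega^{k+1}$. The contributions of $z\in T^+$ and $z\in T^-$ give a
decomposition $\kd=\partial+\bar\partial$ into maps of bidegrees $(1,0)$ and
$(0,1)$.

From now on, $u^i$ denotes the rows of the module $M$ from Lemma \ref{module}. We
put $g_i=u^i(v)\in\B$. Then $(\kd g_i)(z)=u^i(zv)$, that is,
\begin{equation}\label{dg}
\kd g_i=u^i\circ\iota.
\end{equation}

\begin{theorem}\label{main}
{\rm(i)} $(\Omega,\kd)$ is a left-covariant differential calculus over $\B$, and
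$\partial^2=\bar\partial^2=\partial\bar\partial+\bar\partial\partial=0$. As a left
$\B$-module, $\Omega^k$ is generated by the forms
$\kd g_{i_1}\cdots\kd g_{i_k}$.

{\rm(ii)} Each $\Omega^{a,b}$ is finitely generated and projective as a left and as
a right $\B$-module, and
$$\Omega^{a,b}/\B^+\Omega^{a,b}\cong(\Lambda^+_a\ot\Lambda^-_b)^*.$$
This space has the weight multiplicities of
$(\bigwedge^a\g_1\ot\bigwedge^b\g_{-1})^*$. In particular,
\begin{equation}\label{hilb}
\sum_{a,b}\dim(\Omega^{a,b}/\B^+\Omega^{a,b})\,t_1^at_2^b=
\frac{(1+t_1)^{p_0}(1+t_2)^{p_0}}{(1-t_1)^{p_1}(1-t_2)^{p_1}}.
\end{equation}

{\rm(iii)} The kernel of $\kd$ on $\B$ is $\C1$.
\end{theorem}

\begin{proof}
(i): We begin with the Leibniz rule. Let $\omega\in\Omega^k$ and
$\eta\in\Omega^l$. Write $\xi\in\Lambda_{1+k+l}$ as
$\sum z\ot\lambda\ot\mu\in T\ot\Lambda_k\ot\Lambda_l$. By (\ref{cop}) and the
$L$-linearity of $\omega$,
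$$\kd(\omega\eta)(\xi)=\sum(z\tr\omega(\lambda))\,\eta(\mu)
+\sum\omega(z_{(-1)}\lambda)\,(z_{(0)}\tr\eta(\mu)).$$
The first sum is $(\kd\omega\,\eta)(\xi)$. Further,
$$\sum z_{(-1)}\lambda\ot z_{(0)}\ot\mu=c_k\cdots c_1\xi=(-1)^k\xi.$$
Hence the second sum is $(-1)^k(\omega\,\kd\eta)(\xi)$.

Next let $\omega\in\Omega^{a,b}$ and $k=a+b$. By Proposition \ref{anti}(ii) we may
regard $\omega$ as an element of $\E(\Lambda^+_a\ot\Lambda^-_b)$. By Proposition
\ref{ext} it extends to $(T^+)^{\ot a}\ot(T^-)^{\ot b}$. Extending by zero on the
other summands, we obtain $\varphi\in\E(T^{\ot k})$ whose restriction to
$\Lambda_k$ is $\omega$. By Lemma \ref{free}(i),
$$\varphi\circ\rho^{\ot k}=\sum f_{i_1\dots i_k}u^{i_1}\cdots u^{i_k}
\quad\text{with }f_{i_1\dots i_k}\in\B.$$
Composing with $\iota^{\ot k}$ and using (\ref{dg}), we get
$\omega=\sum f_{i_1\dots i_k}\kd g_{i_1}\cdots\kd g_{i_k}$.

For $f\in\B$ and $\xi\in\Lambda_2$ we have
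$(\kd^2f)(\xi)=\mathrm m(\xi)\tr f=0$ by Proposition \ref{anti}(iii). By the
Leibniz rule, $\kd^2$ is a derivation of $\Omega$. It vanishes on $\B$, hence on
$\kd\B$, and hence on $\Omega$. The relations for $\partial$ and $\bar\partial$ are
the bihomogeneous components of $\kd^2=0$. The coaction
$\omega\mapsto\Delta\circ\omega$ is multiplicative, and it commutes with $\kd$
because $\Delta(z\tr f)=f_{(1)}\ot z\tr f_{(2)}$.

(ii): The module $\Lambda_{a,b}\cong\Lambda^+_a\ot\Lambda^-_b$ is split by
Proposition \ref{ext}. The assertions now follow from Lemma \ref{free}(ii) and
Proposition \ref{anti}(i).

(iii): If $f\in\B$ and $\kd f=0$, then $h\tr f=\varepsilon(h)f$ for all $h$ in $L$
and in $T$, hence for all $h\in U$. Applying the counit of $\A$, we obtain
$f=\varepsilon(f)1$.
\end{proof}

\section{The defining relations of the higher order forms}
Let $\Omega^\ot$ be the tensor algebra of the $\B$-bimodule $\Omega^1$. Let $I$ be
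its ideal generated by all elements
$$\sum\nolimits_j\kd f_j\ot\kd f'_j\qquad\text{with }f_j,f'_j\in\B
\text{ and }\sum\nolimits_jf_j\,\kd f'_j=0.$$
The quotient $\Omega^\ot/I$ is called the {\it universal} (or {\it maximal})
{\it prolongation} of $\Omega^1$. Every differential calculus with first order
part $\Omega^1$ is a quotient of it.

\begin{theorem}\label{univ}
The multiplication map $\Omega^\ot\to\Omega$ has kernel $I$. Thus $\Omega$ is the
universal prolongation of its first order part.
\end{theorem}

\begin{proof}
Since $T$ is split, Lemma \ref{free}(iii) identifies $\Omega^\ot$ with
$\bigoplus_k\E(T^{\ot k})$. The multiplication map becomes restriction to
$\Lambda_k$. By Theorem \ref{main} it is surjective and annihilates $I$.

First we show that
\begin{equation}\label{rel}
\varphi\circ(1+c_i)\in I\qquad\text{for }\varphi\in\E(T^{\ot k}),\ 1\le i<k.
\end{equation}
By Lemma \ref{free}(iii) it suffices to treat the case $k=2$. Write
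$\tilde\varphi:=\varphi\circ(\rho\ot\rho)=\sum f_{ij}u^iu^j$ with $f_{ij}\in\B$.
The rows $u^iu^j$ of $M\ot M$ are $U$-linear, so
\begin{equation}\label{eval}
\sum f_{ij}\,(h\tr(g_ig_j))=\tilde\varphi(h(v\ot v)),\qquad h\in U.
\end{equation}
For $z,w\in T$, formula (\ref{cop}) and the invariance of $v$ give
\begin{align*}
w(v\ot v)&=wv\ot v+v\ot wv,\\
zw(v\ot v)&=zwv\ot v+v\ot zwv+(\iota\ot\iota)(1+c)(z\ot w).
\end{align*}
Recall that $\rho(v)=0$. So (\ref{eval}) with $h=w$ yields
$\sum f_{ij}\,(w\tr(g_ig_j))=0$, that is, $\sum f_{ij}\,\kd(g_ig_j)=0$. We apply
$z$ to the former equation and use (\ref{eval}) with $h=zw$. This gives
$$\sum(z\tr f_{ij})(w\tr(g_ig_j))=-\sum f_{ij}\,(zw\tr(g_ig_j))
=-\varphi((1+c)(z\ot w)).$$
Thus $\varphi\circ(1+c)=-\sum\kd f_{ij}\ot\kd(g_ig_j)\in I$, which proves
(\ref{rel}).

Now suppose that $\varphi\in\E(T^{\ot k})$ vanishes on $\Lambda_k$. We have to
show that $\varphi\in I$. If $\psi$ is supported on the summand of $T^{\ot k}$
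with sign sequence $e$, then $\psi\circ c_i$ is supported on the summand with sign
sequence $s_ie$, and $\psi\equiv-\psi\circ c_i$ modulo $I$ by (\ref{rel}). We may
therefore move all plus signs to the left. Treating each bidegree separately, we
may assume that $\varphi$ is supported on $Y^+\ot Y^-$, where
$Y^+=(T^+)^{\ot a}$ and $Y^-=(T^-)^{\ot b}$. By Proposition \ref{anti}(ii),
$\varphi$ then vanishes on $\Lambda^+_a\ot\Lambda^-_b$.

Let $D^\pm:Y^\pm\to Z^\pm$ be the map with components $1+c_i$, where $Z^\pm$ is
the direct sum of one copy of $Y^\pm$ for each possible $i$. The kernels of $D^+$
and $D^-$ are $\Lambda^+_a$ and $\Lambda^-_b$. Let $X^\pm\subseteq Z^\pm$ be their
images. On $\Lambda^+_a\ot Y^-$ we have $\varphi=\psi\circ(\id\ot D^-)$ for some
$\psi\in\E(\Lambda^+_a\ot X^-)$. By Proposition \ref{ext}, $\psi$ extends to
$Y^+\ot Z^-$. Then $\varphi-\psi\circ(\id\ot D^-)$ vanishes on
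$\Lambda^+_a\ot Y^-$. So it equals $\psi'\circ(D^+\ot\id)$ for some
$\psi'\in\E(X^+\ot Y^-)$. By Proposition \ref{ext} again, $\psi'$ extends to
$Z^+\ot Y^-$. Hence
$$\varphi=\psi\circ(\id\ot D^-)+\psi'\circ(D^+\ot\id)$$
is a sum of elements of the form (\ref{rel}).
\end{proof}

\section{Application to quantum super Grassmannians and further examples}
Let $\g=gl(m|n)$, and let $(k|l)$ be a dimension with $0\le k\le m$ and
$0\le l\le n$, different from $(0|0)$ and $(m|n)$. Order the basis of $\C^{m|n}$ so
that its first $s=k+l$ vectors span a subspace of dimension $(k|l)$. For the
corresponding simple system, $\alpha_s$ is cominuscule, and $\B$ is the quantum
super Grassmannian $Gr_q(k|l;m|n)$. In general this simple system is not the
distinguished one, which is why we have allowed arbitrary simple systems.
Theorems \ref{main} and \ref{univ} hold for every $q$ that is not a root of unity,
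with
$$p_0=k(m-k)+l(n-l),\qquad p_1=k(n-l)+l(m-k).$$
Let $\mathbf u$ be the matrix of coefficients of the vector representation, and
let $v$ be the projection from the proof of Lemma \ref{module}. The elements $g_i$
span the same space as the entries of the idempotent matrix
$\mathbf u\,v\,S(\mathbf u)$. So the calculus is generated over $\B$ by the
differentials of these entries.

For instance, for the super twistor space $Gr_q(1|0;4|N)$ we have
$(p_0|p_1)=(3|N)$, and for the chiral conformal superspace $Gr_q(2|0;4|N)$ we have
$(p_0|p_1)=(4|2N)$. If $0<k<m$ and $0<l<n$, the classical super Grassmannian is
not projective. This makes no difference to the construction.

For the other Lie superalgebras we obtain de Rham complexes on the following
quantum spaces.
\begin{center}
\begin{tabular}{l|l|l}
$\g$ & $\g_0$ & $(p_0|p_1)$\\ \hline
$osp(m|2n)$, $m\ge2$ & $osp(m-2|2n)\oplus\C$ & $(m-2\,|\,2n)$\\
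$osp(2m|2n)$ & $gl(m|n)$ & $\big(\binom m2+\binom{n+1}2\,\big|\,mn\big)$\\
$D(2,1;\alpha)$ & $gl(2|1)$ & $(2|2)$\\
$F(4)$ & $osp(2|4)\oplus\C$ & $(6|4)$
\end{tabular}
\end{center}
The first two rows are the super quadrics and the Grassmannians of maximal
isotropic subspaces.

\medskip\noindent
{\bf Remarks.} 1.) If $p_1>0$, then (\ref{hilb}) shows that $\Omega^k\ne0$ for all
$k$. As in classical supergeometry, there is no form of top degree.

2.) The proofs apply without change to a simple Lie algebra $\g$, for which (A),
(B) and (C) are classical. In that case the existence of a de Rham complex of
classical dimension is the theorem of \cite{HK2}.

3.) For quantum groups, the irreducible covariant first order calculi on
irreducible flag manifolds are also classified \cite{HK1}. We have not addressed
the corresponding classification for quantum supergroups, nor the cohomology of
$\Omega$ in positive degrees.

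\end{document}
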